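\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand\RR{\mathbf{R}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\QQ{\mathbf{Q}}
\newcommand\PP{\mathbf{P}}
\newcommand\ba{\mathbf{a}}
\newcommand\bn{\mathbf{n}}
\newcommand\bx{\mathbf{x}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sqf}{sf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\bf The subcritical zoom on a toric surface of degree four}
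\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_4$ be the blow-up of $\PP^1\times\PP^1$ in its four torus-fixed points. For every $r>2$, we show that there are $\gg B^{1-2/r}(\log B)^5$ rational points of anticanonical height at most $B$ within distance $B^{-1/r}$ of any real point of the open orbit. This is the order predicted by the Batyrev--Manin heuristic. After setting aside points built from continued fraction convergents, we obtain an asymptotic formula with Lebesgue limit measure. At the unit point we also bound the full count from above, and we show that a matching upper bound for a single $r$ would give the exponent in Hooley's conjecture on Pell's equation.
\end{abstract}

\section{Introduction}
\subsection{Motivation and heuristics}
The conjectures of Batyrev, Manin and Peyre \cite{Peyre} predict the number and the distribution of rational points of bounded height. For split toric varieties, the count is due to Batyrev and Tschinkel \cite{BT} and to Salberger \cite{Sal}, and equidistribution in fixed neighbourhoods is proved in \cite{H3}. The \emph{local} problem, introduced by Pagelot and closely related to the approximation constants of McKinnon and Roth \cite{MR}, lets the neighbourhood shrink like a power of the height bound. It has been studied by Huang on toric surfaces \cite{H1,H2} and by Huang and de Saxc\'e on flag varieties \cite{HS}.

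We consider the surface $Y_4$ of \cite{H1}, the blow-up of $\PP^1\times\PP^1$ in its four torus-fixed points. Its Picard rank is $6$. For a rational point $P=(w,z)$ of the open orbit, let $H(P)$ be the usual height of $[w:w^{-1}:z:z^{-1}:1]\in\PP^4(\QQ)$. This is the anticanonical height used in \cite{H1}. It is invariant under changes of sign, so we work in the positive quadrant. For $Q=(w_0,z_0)\in\RR_{>0}^2$, a set $V$ of rational points and a continuous compactly supported function $f$ on $\RR^2$, the zoom measure of factor $r$ is
\[
\delta_{V,Q,B,r}(f)=\sum_{P\in V,\ H(P)\le B}f\bigl(B^{1/r}\rho_Q(P)\bigr),\qquad \rho_Q(w,z)=\Bigl(\frac w{w_0}-1,\frac z{z_0}-1\Bigr).
\]

Let $Q_0=(1,1)$, and let $U$ be the set of rational points outside the four curves $w=1$, $z=1$, $wz=1$, $w=z$. The main theorem of \cite{H1} shows that $r=2$ is the critical factor at $Q_0$, and that $\delta_{U,Q_0,B,2}(f)$ is bounded. For the subcritical zoom and $f\ge0$ it gives
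\begin{equation}\label{eq:huang}
\delta_{U,Q_0,B,r}(f)\gg \Bigl(\int f\,d\delta_r\Bigr)B^{(1+\eta)(\frac12-\frac1r)}(\log B)^3\qquad\Bigl(2<r<\frac{144}{55},\ \ 0<\eta<\frac1{35}\Bigr),
\end{equation}
where $\delta_r$ is absolutely continuous. We know of no later improvement. Multiplying the global count by the area of the neighbourhood suggests the much larger order
\begin{equation}\label{eq:pred}
B^{1-\frac2r}(\log B)^5
\end{equation}
for every $r>2$; see \cite[\S\S1.3, 5.3]{H1}. The exponent of $B$ in \eqref{eq:huang} is less than $18/35$ of this one.

\subsection{Statement of results}
Every $P\in\QQ_{>0}^2$ has positive integral Cox coordinates $a_1,\dots,a_4,u_1,v_1,u_2,v_2$ (see \S\ref{se:param}), and
\begin{equation}\label{eq:wz}
wz=\frac{a_3a_4u_1^2}{a_1a_2v_1^2},\qquad \frac wz=\frac{a_2a_3u_2^2}{a_1a_4v_2^2}.
\end{equation}
So $P$ is near $Q$ when $u_1/v_1$ and $u_2/v_2$ approximate
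\begin{equation}\label{eq:xi}
\xi_1=\sqrt{\frac{w_0z_0\,a_1a_2}{a_3a_4}},\qquad \xi_2=\sqrt{\frac{w_0\,a_1a_4}{z_0\,a_2a_3}}.
\end{equation}
We call $P$ \emph{ordinary} for $Q$ if $|u_j/v_j-\xi_j|\ge 1/(2v_j^2)$ for $j=1,2$, and we write $V_Q$ for the set of ordinary points. By Legendre's criterion, at any other point some $u_j/v_j$ is a convergent of $\xi_j$. Put $\|Q\|=\max(w_0,w_0^{-1},z_0,z_0^{-1})$ and
\[
\mathfrak S=\prod_p\Bigl(1-\frac1p\Bigr)^6\Bigl(1+\frac6p+\frac1{p^2}\Bigr),\qquad
\kappa(r)=3\Bigl(1-\frac2r\Bigr)^5-2\Bigl(1+\frac1r\Bigr)\Bigl(1-\frac4r\Bigr)_+^4 .
\]

\begin{theorem}[cf.\ \S\ref{se:asymp}]\label{th:main}
Let $r>2$. Then $\kappa(r)>0$, and for every $f\in C_c(\RR^2)$,
\[
\delta_{V_Q,Q,B,r}(f)=\Bigl(\frac{\kappa(r)\,\mathfrak S}{2880\,\|Q\|}\int_{\RR^2}f+o(1)\Bigr)B^{1-\frac2r}(\log B)^5\qquad(B\to\infty),
\]
uniformly for $Q$ in any compact subset of $\RR_{>0}^2$. In particular, if $f\ge0$, then
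\[
\delta_{U,Q_0,B,r}(f)\ge\Bigl(\frac{\kappa(r)\,\mathfrak S}{2880}\int_{\RR^2}f+o(1)\Bigr)B^{1-\frac2r}(\log B)^5 .
\]
\end{theorem}

Thus \eqref{eq:huang} holds for all $r>2$, with $\eta=1$, with $(\log B)^5$ and with Lebesgue measure. No Diophantine condition is imposed on $Q$. As a bound uniform in $Q$, the order is best possible: by \cite{BT}, the average over $Q$ of the unrestricted count is $O(B^{1-2/r}(\log B)^5)$. Moreover $\kappa(r)\to1$ as $r\to\infty$, and the limiting constant is the density at $Q$ predicted by Peyre.

At $Q_0$ we also have an effective bound which remains valid up to the critical scale. Let $\cN(B,T)$ count the $P\in U$ with
\[
w,z>0,\qquad H(P)\le B,\qquad |\log(wz)|\le 2/T,\qquad|\log(w/z)|\le2/T.
\]

\begin{theorem}[cf.\ \S\ref{se:uniform}]\label{th:uniform}
Let $T\ge1$, and suppose that $M=B/T^2$ exceeds a suitable absolute constant. Then
\[
M(\log M)^5\ll\cN(B,T)\ll M^2(\log M)^4,
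\]
with absolute and effective implied constants.
\end{theorem}

One would like an asymptotic formula for all of $U$. We do not prove one, and the next theorem locates the difficulty. Let $e(r)$ be the infimum of the $e$ such that $\delta_{U,Q_0,B,r}(f)=O_f(B^e)$ for all $f$. Write $\sqf(k)$ for the squarefree integer such that $k/\sqf(k)$ is a square, and put
\[
\Sigma(T)=\sum_{\substack{\gcd(m,n)=1,\ n\le T^{3/2}\\0<|\log(m/n)|\le2/T}}\frac{T}{n\sqrt{\sqf(mn)}},\qquad
\vartheta=\limsup_{T\to\infty}\frac{\log(1+\Sigma(T))}{\log T}.
\]
The sum $\Sigma(T)$ is a weighted count of small values of $au^2-bv^2$.

\begin{theorem}[cf.\ \S\ref{se:pell}]\label{th:pell}
\begin{enumerate}
\item We have $0\le\vartheta\le\frac13$, and $e(r)=1-\frac{2-\vartheta}r$ for every $r\ge4$.
\item For every $r>2$,
\[
1-\frac2r\le e(r)\le\begin{cases}2-4/r&\text{if } r\le12/5,\\ 3/4-1/r&\text{if }12/5\le r\le8/3,\\ 1-5/(3r)&\text{if } r\ge8/3.\end{cases}
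\]
\item Suppose that $e(r)=1-2/r$ for one $r>2$. Let $\eta_\Delta$ be the fundamental solution of $t^2-\Delta y^2=1$. Then for all $A,\varepsilon>0$,
\[
\#\{\Delta\le X:\Delta\text{ is not a square},\ \eta_\Delta\le X^A\}\ll_{A,\varepsilon}X^{\frac12+\varepsilon}.
\]
\end{enumerate}
\end{theorem}

The exponent $\frac12$ in (3) is the one conjectured by Hooley \cite{Hoo}. For large $A$, the best result we know is Diao's bound $O(X^{1-c/A^2})$ for the number of $\Delta\le X$ with $\eta_\Delta\le\Delta^A$ \cite{Diao}.

\subsection{Methods, auxiliary results and structure of the text}
In \cite{H1}, points are counted on nodal curves through $Q_0$. We use instead the universal torsor, as in \cite{Sal}. Once $a_1,\dots,a_4$ are fixed, \eqref{eq:wz} separates the problem into two counts of lattice points in thin sectors. The two conic fibrations behind \eqref{eq:wz} already appear in \cite[\S6]{H1}.

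The number of lattice points in such a sector is close to its area unless the slope has an unusually good rational approximation. This principle also underlies \cite[\S4]{H1} and \cite{HS}, and Section~\ref{se:sectors} gives the form we need. For Theorem~\ref{th:uniform}, Liouville's inequality controls the slope. For Theorem~\ref{th:main}, we need to know that $\xi\sqrt a$ has no such approximation for almost all $a$, uniformly in the real number $\xi$. This is proved in Section~\ref{se:roth} from Schmidt's subspace theorem. The linear algebra there is the semistability argument of Faltings and W\"ustholz \cite{FW}, combined with symmetry as in the submodularity lemma of \cite{ABRS}; see also \cite{BS}. The passage from finitely many primes to almost all integers uses the Tur\'an--Kubilius inequality in the manner of K\'atai \cite{Kat}.

Theorems~\ref{th:main} and~\ref{th:uniform} are proved in Section~\ref{se:surface}, and Theorem~\ref{th:pell} in Section~\ref{se:pell}.

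\subsection{Notation}
We reserve $p$ for primes, and $\omega(q)$ is the number of primes dividing $q$. We put $x_+=\max(x,0)$ and $\cL=\log B$. A subspace of $\RR^k$ is \emph{rational} if it is spanned by rational vectors.

\section{Approximation of multiples of square roots}\label{se:roth}
\subsection{The subspace theorem and a semistability lemma}
\begin{theorem}[Schmidt {\cite[Chapter VI]{Sch}}]\label{th:schmidt}
Let $L_1,\dots,L_k$ be independent linear forms in $k\ge2$ variables with algebraic coefficients, and let $c>0$. The non-zero $\bx\in\ZZ^k$ with $|L_1(\bx)\cdots L_k(\bx)|\le|\bx|^{-c}$ lie in finitely many proper rational subspaces.
\end{theorem}

Fix distinct primes $p_1,\dots,p_{2n}$ and an integer $J\ge1$. Let $\Omega$ be the set of $n$-element subsets of $\{1,\dots,2n\}$, and put $p_S=\prod_{i\in S}p_i$. For $I\subset\{1,\dots,2n\}$ define
\[
\mathbf e_I=\bigl(\sqrt{p_S}\,\mathbf 1_{I\subset S}\bigr)_{S\in\Omega}\in\RR^\Omega .
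\]
Let $E$ be the span of the $\mathbf e_I$ with $\#I<J$. It is defined over $F=\QQ(\sqrt{p_1},\dots,\sqrt{p_{2n}})$.

\begin{lemma}\label{le:semistable}
Every rational subspace $W\subset\RR^\Omega$ satisfies $\dim(W\cap E)\le\frac{\dim E}{\#\Omega}\dim W$.
\end{lemma}
\begin{proof}
Put $\phi(W)=\dim(W\cap E)$, and let $\mu$ be the maximum of $\phi(W)/\dim W$ over non-zero rational $W$. Call a rational $W$ extremal if $\phi(W)=\mu\dim W$. If $W$ and $W'$ are extremal, then
\[
\phi(W+W')\ge\phi(W)+\phi(W')-\phi(W\cap W')\ge\mu\dim(W+W').
\]
So there is an extremal subspace $W_0\ne0$ containing all the others. It suffices to show that $W_0=\RR^\Omega$.

Let $g_i$ be the diagonal involution which changes the sign of the coordinates $S$ with $i\in S$. Let $\sigma_i$ be the automorphism of $F$ which changes the sign of $\sqrt{p_i}$ and fixes the other $\sqrt{p_j}$. Then $\sigma_i\mathbf e_I=g_i\mathbf e_I$. Dimensions may be computed over $F$, and $\sigma_i$ preserves every rational subspace. Hence
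\[
\phi(W)=\dim(W\cap g_iE)=\phi(g_iW)
\]
for rational $W$, and so $g_iW_0=W_0$. The joint eigenspaces of the $g_i$ are the coordinate axes. Therefore $W_0=\RR^{\Omega_0}$ for a non-empty $\Omega_0\subset\Omega$.

For a coordinate subspace $W$, a diagonal rescaling gives $\phi(W)=\dim(W\cap E_0)$, where $E_0$ is spanned by the vectors $(\mathbf 1_{I\subset S})_S$ with $\#I<J$. The space $E_0$ is stable under permutations of $\{1,\dots,2n\}$, so $\Omega_0$ is stable too. These permutations act transitively on $\Omega$, whence $\Omega_0=\Omega$.
\end{proof}

\subsection{Simultaneous approximation}
\begin{proposition}\label{po:simul}
For every $\varepsilon>0$ there is an integer $n$ with the following property. If $p_1,\dots,p_{2n}$ are distinct primes and $R$ is large enough in terms of these primes and $\varepsilon$, then the system
\[
u_iv_i\le R,\qquad\Bigl|\frac{u_i}{\xi\sqrt{p_i}\,v_i}-1\Bigr|\le R^{-1-\varepsilon}\qquad(1\le i\le2n)
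\]
has no solution with $u_i,v_i$ positive integers and $\xi>0$ real.
\end{proposition}
\begin{proof}
Choose $\eta\in(0,1)$ with $c=(1+\varepsilon)(1-\eta)^2-1>0$, and put $J=\lceil(1-\eta)n\rceil$. Hoeffding's inequality gives
\[
\dim E\le\sum_{j<J}\binom{2n}j\le4^ne^{-\eta^2n},
\]
while $\#\Omega\ge4^n/(2n+1)$. We fix $n$ so large that $\dim E\le\eta\,\#\Omega$ for every choice of primes.

Suppose that there are solutions along a sequence $R\to\infty$. Write $u_i/v_i=\xi\sqrt{p_i}(1+\delta_i)$ and $\Lambda=\xi^nv_1\cdots v_{2n}$. Define $\bx\in\ZZ^\Omega$ by
\[
x_S=\prod_{i\in S}u_i\prod_{i\notin S}v_i=\Lambda\sqrt{p_S}\prod_{i\in S}(1+\delta_i).
\]
All the $x_S$ are $\asymp\Lambda$, and $x_Sx_{S^c}\le R^{2n}$. Hence $|\bx|\asymp\Lambda\ll R^n$. Expanding the product gives $\bx=\Lambda\sum_I(\prod_{i\in I}\delta_i)\mathbf e_I$. Thus any fixed linear form $L$ vanishing on $E$ satisfies
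\begin{equation}\label{eq:smallform}
L(\bx)\ll R^{n-(1+\varepsilon)J}.
\end{equation}

Let $W$ be a rational subspace of least dimension containing infinitely many terms of the sequence, and put $k=\dim W$. For $S\ne S'$, the ratio $x_S/x_{S'}$ tends to the irrational number $\sqrt{p_S/p_{S'}}$, so $k\ge2$. The restrictions to $W$ of the forms vanishing on $E$ span a space of dimension $k-\dim(W\cap E)$, which is at least $(1-\eta)k$ by Lemma~\ref{le:semistable}. Take a basis of this space defined over $F$, and complete it over $F$ to a basis $L_1,\dots,L_k$ of the dual of $W$. For the terms $\bx\in W$, \eqref{eq:smallform} gives
\[
|L_1(\bx)\cdots L_k(\bx)|\ll R^{nk-(1+\varepsilon)(1-\eta)Jk}\le R^{-cnk}.
\]
The product is therefore at most $|\bx|^{-c}$ for large $R$. By Theorem~\ref{th:schmidt}, applied to the lattice $W\cap\ZZ^\Omega$, infinitely many terms lie in a proper rational subspace of $W$. This contradicts the choice of $W$.
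\end{proof}

\begin{definition}
A number $\xi>0$ is \emph{$(B,\varepsilon)$-approximable} if there are positive integers $u,v$ with
\[
uv\le B,\qquad\Bigl|\frac u{\xi v}-1\Bigr|\le\frac{B^{-\varepsilon}}{uv}.
\]
\end{definition}

\begin{proposition}\label{po:almostall}
Let $0<\varepsilon\le1$. As $\min(A,B)\to\infty$, the number of positive integers $a\le A$ for which $\xi\sqrt a$ is $(B,\varepsilon)$-approximable is $o(A)$, uniformly in $\xi>0$.
\end{proposition}
\begin{proof}
Put $k_0=\lceil2/\varepsilon\rceil$ and $R_k=B^{k\varepsilon/2}$ for $1\le k\le k_0$, so that $R_k\le B^2$. Let $\xi'$ be $(B,\varepsilon)$-approximable by means of $u,v$, and let $k$ be the least index with $uv\le R_k$. Then $uv\ge B^{-\varepsilon/2}R_k$, so
\[
\Bigl|\frac u{\xi'v}-1\Bigr|\le\frac{B^{-\varepsilon/2}}{R_k}\le R_k^{-1-\varepsilon/4}.
\]
Let $n$ be given by Proposition~\ref{po:simul} for $\varepsilon/4$, and put $m=2nk_0$. Fix a finite set $\mathcal P$ of primes. If $B$ is large in terms of $\mathcal P$ and $\varepsilon$, it follows that for every $\xi''>0$ at most $m$ of the numbers $\xi''\sqrt p$, $p\in\mathcal P$, are $(B,\varepsilon)$-approximable.

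Let $\mathcal E$ be the set to be counted, and let $\omega_{\mathcal P}(a)$ be the number of $p\in\mathcal P$ dividing $a$. Taking $\xi''=\xi\sqrt b$, we find
\[
\sum_{a\in\mathcal E}\omega_{\mathcal P}(a)=\sum_{b\le A}\#\{p\in\mathcal P:bp\in\mathcal E\}\le mA.
\]
Put $h=\sum_{p\in\mathcal P}1/p$. Expanding the square gives $\sum_{a\le A}(\omega_{\mathcal P}(a)-h)^2\le hA+O_{\mathcal P}(1)$. Separating the cases $\omega_{\mathcal P}(a)\ge h/2$ and $\omega_{\mathcal P}(a)<h/2$, we obtain
\[
\#\mathcal E\le\frac{(2m+4)A}h+O_{\mathcal P}(1).
\]
Here $m$ depends only on $\varepsilon$, and $h$ can be made arbitrarily large.
\end{proof}

\section{Lattice points in thin sectors}\label{se:sectors}
For $\xi,N>0$ and $T\ge1$, put
\[
\cS=\cS(\xi,N,T)=\Bigl\{(u,v)\in\RR_{>0}^2:uv\le N,\ \Bigl|\log\frac u{\xi v}\Bigr|\le\frac1T\Bigr\}.
\]
A \emph{piece} of $\cS$ is a set $K\subset\cS$ defined by $N'<uv\le N$ and $\log(u/\xi v)\in I$, where $0\le N'<N$ and $I\subset[-1/T,1/T]$ is an interval. Its area is $(N-N')|I|/2$. Consider the norm
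\[
|(u,v)|_*=\frac{\max(\xi|v|,\ T|u-\xi v|)}{\sqrt{N\xi}},
\]
which is at most $4$ on $\cS$. Let $\Gamma=\Gamma(\xi,N,T)$ be the reciprocal of its minimum on $\ZZ^2\setminus\{0\}$. The unit ball has area $4N/T$, so Minkowski's theorem gives
\begin{equation}\label{eq:mink}
\vol(\cS)=N/T\le\Gamma^2.
\end{equation}

\begin{lemma}\label{le:sector}
The following hold with absolute implied constants.
\begin{enumerate}
\item The set $\cS$ contains $O(1+N/T)$ primitive points of $\ZZ^2$.
\item Let $K$ be a piece of $\cS$, let $d\ge1$ be an integer, and let $\Lambda'\subset\ZZ^2$ be a coset of a sublattice $\Lambda$ of finite index. Then
\[
\#(K\cap d\Lambda')=\frac{\vol(K)}{d^2[\ZZ^2:\Lambda]}+O\Bigl(\frac\Gamma d\Bigr),
\]
and the left side vanishes if $d>4\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For distinct primitive $(u,v),(u',v')\in\cS$, the integers $uv'$ and $u'v$ are distinct. Their product is at most $N^2$ and their ratio lies in $[e^{-2},e^2]$, so both are at most $eN$. Hence $\log(u/v)$ and $\log(u'/v')$ differ by at least $1/(eN)$.

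(2) If $d>4\Gamma$, the intersection is empty, and the main term is $O(\Gamma/d)$ by \eqref{eq:mink}. Suppose that $d\le4\Gamma$. Take a reduced basis $\mathbf b_1,\mathbf b_2$ of $d\Lambda$ for $|\cdot|_*$, so that
\[
|t_1\mathbf b_1+t_2\mathbf b_2|_*\gg\max_i|t_i|\,|\mathbf b_i|_*\ge\frac d\Gamma\max_i|t_i|\qquad(t_1,t_2\in\RR).
\]
In the coordinates $t_1,t_2$, the ball $|\cdot|_*\le4$ has diameter $O(\Gamma/d)$. Comparing lattice points with area gives the stated formula for every convex subset of this ball. Finally, $K$ is the difference of two nested convex subsets, cut out of the ball by $u,v>0$, $\log(u/\xi v)\in I$, and either $uv>N'$ or $uv>N$.
\end{proof}

\begin{corollary}\label{co:primitive}
For squarefree $q$, the number of primitive $(u,v)\in\cS$ with $\gcd(uv,q)=1$ is
\[
\frac6{\pi^2}\,\frac NT\prod_{p\mid q}\frac{p-1}{p+1}+O\bigl(4^{\omega(q)}\,\Gamma\log(2+\Gamma)\bigr).
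\]
\end{corollary}
\begin{proof}
By M\"obius inversion, the number is $\sum\mu(d)\mu(q_1)\mu(q_2)\,\#\bigl(\cS\cap d(q_1\ZZ\times q_2\ZZ)\bigr)$, summed over $q_1,q_2\mid q$ and over $d\le4\Gamma$ coprime to $q$. Apply Lemma~\ref{le:sector}(2). Completing the sum over $d$ in the main term costs $O(\Gamma)$, by \eqref{eq:mink}.
\end{proof}

\begin{lemma}\label{le:Gamma}
\begin{enumerate}
\item If $\xi=\sqrt{b/a}$, where $a,b$ are positive integers and $ab$ is not a square, then $\Gamma^2\le3\sqrt{ab}\,N/T$.
\item Let $0<\varepsilon\le1$, and let $B\ge T$ be large in terms of $\varepsilon$. If $N\ge B^\varepsilon\max(T,\xi,\xi^{-1})$ and $\xi$ is not $(B,\varepsilon/2)$-approximable, then $\Gamma\le B^{-\varepsilon/5}N/T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(u,v)\ne0$ be an integer vector of norm $1/\Gamma$, with $v\ge0$.

(1) We have $|u-\xi v|\le\sqrt{N\xi}/(T\Gamma)$ and $|u+\xi v|\le3\sqrt{N\xi}/\Gamma$. Hence $1\le|au^2-bv^2|\le3a\xi N/(T\Gamma^2)$.

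(2) Put $G=B^{\varepsilon/5}$ and suppose that $1/\Gamma<GT/N$. Then
\[
v<\frac{GT}{\sqrt{N\xi}},\qquad|u-\xi v|<G\sqrt{\frac\xi N}\le GB^{-\varepsilon/2}\min(1,\xi)\le\frac12\min(1,\xi).
\]
It follows that $v\ge1$ and $0<u\le2\xi v$. Therefore $uv\le2G^2T^2/N\le B$, and
\[
uv\Bigl|\frac u{\xi v}-1\Bigr|\le2v|u-\xi v|\le\frac{2G^2T}N\le B^{-\varepsilon/2}.
\]
This contradicts the hypothesis on $\xi$.
\end{proof}

\section{Local distribution on the toric surface $Y_4$}\label{se:surface}
\subsection{Parametrisation and height}\label{se:param}
To eight positive integers we attach the point $P=(w,z)$ given by
\begin{equation}\label{eq:param}
w=\frac{a_3u_1u_2}{a_1v_1v_2},\qquad z=\frac{a_4u_1v_2}{a_2v_1u_2}.
\end{equation}
Arrange the variables in the cyclic order $a_1,v_1,a_2,u_2,a_3,u_1,a_4,v_2$. Their exponent vectors in \eqref{eq:param} are
\[
(-1,0),\ (-1,-1),\ (0,-1),\ (1,-1),\ (1,0),\ (1,1),\ (0,1),\ (-1,1),
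\]
which generate the rays of the fan of $Y_4$. Call the tuple \emph{admissible} if any two non-adjacent variables are coprime. Put
\[
\ba=(a_1,a_2,a_3,a_4),\qquad D=a_1a_2a_3a_4,\qquad n_j=u_jv_j,\qquad\bn=(n_1,n_2).
\]

\begin{lemma}\label{le:param}
Formula \eqref{eq:param} is a bijection from the admissible tuples to $\QQ_{>0}^2$. For an admissible tuple, the four fractions in \eqref{eq:param} and \eqref{eq:wz} are reduced, and $H(P)=Dn_1n_2\|P\|$. For an arbitrary tuple, $H(P)\le Dn_1n_2\|P\|$.
\end{lemma}
\begin{proof}
Each vector $(\operatorname{ord}_pw,\operatorname{ord}_pz)\in\ZZ^2$ has a unique expression as a non-negative integral combination of the eight generators supported on at most two adjacent ones. This gives the bijection. In each of the four fractions, no variable of the numerator is adjacent to one of the denominator. Finally,
\[
H(P)=\|P\|\prod_pp^{\max(|\operatorname{ord}_pw|,\,|\operatorname{ord}_pz|)}.
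\]
The maximum norm equals $1$ on each generator, is linear on each cone of the fan, and is subadditive. This proves both assertions on $H$.
\end{proof}

The \emph{Cox coordinates} of $P$ are the entries of its admissible tuple. With $\xi_j$ as in \eqref{eq:xi}, put $\theta_j=\log(u_j/\xi_jv_j)$. Then
\begin{equation}\label{eq:theta}
w=w_0e^{\theta_1+\theta_2},\qquad z=z_0e^{\theta_1-\theta_2}.
\end{equation}

\subsection{Subcritical zoom: an asymptotic formula}\label{se:asymp}
Fix $r>2$, a constant $C\ge1$, and intervals $I_1,I_2\subset[-C,C]$ of positive length. Put $T=B^{1/r}$. The point $Q$ ranges over a fixed compact set, and all estimates are uniform in $Q$. For real $\varepsilon$, put
\[
\cR_\varepsilon=\bigl\{(\ba,\bn)\in\RR_{>0}^6:a_i\ge B^\varepsilon,\ \ n_j\ge B^\varepsilon\max(T,\xi_j,\xi_j^{-1})\ \text{ for all }i,j\bigr\},
\]
where $\xi_j$ is the function of $\ba$ given by \eqref{eq:xi}.

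\subsubsection{Counting in a box}
Fix $1<\lambda\le2$. A \emph{box} is a set
\[
\cB=\prod_{i=1}^4(A_i,\lambda A_i]\times\prod_{j=1}^2(N_j,\lambda N_j]\qquad(A_i,N_j\in\lambda^{\ZZ})
\]
on which $Dn_1n_2\le B^2$. Let $\nu(\cB)$ count the ordinary points with $(\ba,\bn)\in\cB$ and $T\theta_j\in I_j$ for $j=1,2$. Put
\[
\cV=\cV(\cB)=\frac{|I_1||I_2|}{4T^2}\vol(\cB).
\]

\begin{proposition}\label{po:box}
Fix $0<\varepsilon\le1$, and let $B$ be large.
\begin{enumerate}
\item If $\nu(\cB)\ne0$, then $\cB\subset\cR_{-\varepsilon}$ and $\nu(\cB)\ll\cV$. The implied constant is independent of $\varepsilon$.
\item Uniformly for $\cB\subset\cR_\varepsilon$, we have $\nu(\cB)=(\mathfrak S+o(1))\cV$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) A point counted by $\nu(\cB)$ satisfies
\[
\frac1{2v_j^2}\le\Bigl|\frac{u_j}{v_j}-\xi_j\Bigr|\le\frac{2Cu_j}{Tv_j},
\]
so that
\begin{equation}\label{eq:nlarge}
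n_j\ge T/(4C).
\end{equation}
Also $a_i\ge1$ and $n_j\ge\max(u_j/v_j,v_j/u_j)\gg\max(\xi_j,\xi_j^{-1})$. Hence $\cB\subset\cR_{-\varepsilon}$. There are $O(A_1A_2A_3A_4)$ choices for $\ba$. By Lemma~\ref{le:sector}(1) and \eqref{eq:nlarge}, each contributes $O(N_1N_2/T^2)$ points.

(2) \textbf{Step 1: discarding bad slopes.} Call an integer vector $\ba\in\prod_i(A_i,\lambda A_i]$ \emph{good} if neither $\xi_1$ nor $\xi_2$ is $(B,\varepsilon/2)$-approximable. When $a_2,a_3,a_4$ are fixed, each $\xi_j$ is a constant multiple of $\sqrt{a_1}$. By Proposition~\ref{po:almostall}, only $o(A_1A_2A_3A_4)$ vectors are not good. As in (1), they contribute $o(\cV)$ to $\nu(\cB)$.

For good $\ba$, let $K_j$ be the set of $(u,v)\in\RR_{>0}^2$ with $N_j<uv\le\lambda N_j$ and $T\log(u/\xi_jv)\in I_j$. It is a piece of $\cS(\xi_j,\lambda N_j,T/C)$, of area $(\lambda-1)N_j|I_j|/(2T)$. Put $G=B^{\varepsilon/5}$. Lemmas~\ref{le:sector}(2) and~\ref{le:Gamma}(2) give
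\begin{equation}\label{eq:level}
\#(K_j\cap d\Lambda')=\vol(K_j)\Bigl(\frac1{d^2[\ZZ^2:\Lambda]}+O\Bigl(\frac1{dG}\Bigr)\Bigr).
\end{equation}
Let $\cX$ be the set of integer tuples with $\ba$ good and $(u_j,v_j)\in K_j$ for $j=1,2$.

\textbf{Step 2: small primes.} For fixed $q$, \eqref{eq:level} shows that each class in $(\ZZ/q\ZZ)^8$ contains $(q^{-8}+o(1))\cV$ elements of $\cX$. Admissibility at $p$ means that $p$ divides no variable, one variable, or two adjacent variables. Its density is
\[
\Bigl(1-\frac1p\Bigr)^8+\frac8p\Bigl(1-\frac1p\Bigr)^7+\frac8{p^2}\Bigl(1-\frac1p\Bigr)^6=\Bigl(1-\frac1p\Bigr)^6\Bigl(1+\frac6p+\frac1{p^2}\Bigr).
\]
So, for fixed $y$, the number of elements of $\cX$ admissible at all $p\le y$ is $(\mathfrak S+O(1/y)+o(1))\cV$.

\textbf{Step 3: large primes.} Fix two of the eight variables. We bound the number of elements of $\cX$ in which they share a prime factor $p>y$. For each $p\le G$, this number is $O(\cV/p^2)$. This follows from \eqref{eq:level} and from the fact that $(A_i,\lambda A_i]$ contains at most $\lambda A_i/p$ multiples of $p$. For $G<p\le B^2$ there are three cases.
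\begin{itemize}
\item If both variables are among the $a_i$, the bound $O(\cV/p^2)$ still holds.
\item If they are $u_j$ and $v_j$, then \eqref{eq:level} with $d=p$ gives $O(\cV/(pG))$. The sum over $p$ is $O(\cV\cL/G)$.
\item Otherwise, for some $j$, exactly one of them belongs to $\{u_j,v_j\}$. Fix the six variables other than $u_j,v_j$. This leaves $O(\cL)$ possibilities for $p$. By \eqref{eq:level}, each divides $u_jv_j$ at $O(\vol(K_j)/G)$ integer points of $K_j$. The total is again $O(\cV\cL/G)$.
\end{itemize}
The primes $p>y$ therefore remove $O(\cV/y)+o(\cV)$ tuples. Letting $y\to\infty$, we find that $\cX$ contains $(\mathfrak S+o(1))\cV$ admissible tuples.

\textbf{Step 4: non-ordinary points.} Reduced fractions with denominators in $[V,2V)$ are at least $1/(4V^2)$ apart. So, for given $\xi_j$, only $O(\cL)$ reduced fractions with $v\le B^2$ satisfy $|u/v-\xi_j|<1/(2v^2)$. Since $\vol(K_j)\gg B^\varepsilon$, only $o(\cV)$ admissible elements of $\cX$ fail to be ordinary.
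\end{proof}

\subsubsection{Summation over the boxes}
\begin{lemma}\label{le:volume}
We have $\kappa(r)>0$. For $|\varepsilon|\le1$ and $Y\asymp B$,
\[
\vol\{(\ba,\bn)\in\cR_\varepsilon:Dn_1n_2\le Y\}=\Bigl(\frac{\kappa(r)}{360}+O(|\varepsilon|)+o(1)\Bigr)Y\cL^5 .
\]
\end{lemma}
\begin{proof}
Put $\sigma=1/r$, $a_i=B^{\alpha_i}$, $n_1=B^\gamma$ and $t=Dn_1n_2$. The volume element is $\cL^5\,d\alpha\,d\gamma\,dt$, and $(\alpha,\gamma)$ stays in a bounded set. The range $t\le B/\cL$ contributes $O(B\cL^4)$. Elsewhere $\log t/\cL=1+o(1)$. Moreover $\log\xi_j/\cL=\beta_j+o(1)$, where
\[
\beta_1=\tfrac12(\alpha_1+\alpha_2-\alpha_3-\alpha_4),\qquad\beta_2=\tfrac12(\alpha_1-\alpha_2-\alpha_3+\alpha_4).
\]
Integrating over $t$ and $\gamma$ gives the stated formula, with $\kappa(r)/360$ replaced by
\[
\mathcal J=\int_{\RR_{\ge0}^4}\Bigl(1-\sum_i\alpha_i-\max(\sigma,|\beta_1|)-\max(\sigma,|\beta_2|)\Bigr)_+d\alpha .
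\]
This is positive because $\sigma<1/2$.

Use the variables $\beta_1,\beta_2$, $m_1=\min(\alpha_1,\alpha_3)$ and $m_2=\min(\alpha_2,\alpha_4)$. Then $d\alpha=2\,d\beta\,dm$ and $\sum\alpha_i=2m_1+2m_2+2\max_j|\beta_j|$. Integrating over $m_1,m_2$ and using symmetry, we get
\[
\mathcal J=\frac23\iint_{0\le\beta_2\le\beta_1}\bigl(1-2\beta_1-\max(\sigma,\beta_1)-\max(\sigma,\beta_2)\bigr)_+^3\,d\beta_1\,d\beta_2 .
\]
Put $s=(1-4\sigma)_+$. The parts $\beta_1\le\sigma$, $\beta_2\le\sigma\le\beta_1$ and $\sigma\le\beta_2$ of the double integral equal, respectively,
\[
\frac{(1-2\sigma)^5-s^5}{80}-\frac{\sigma s^4}8,\qquad\frac{\sigma s^4}{12},\qquad\frac{s^5}{240}.
\]
Their sum is $\kappa(r)/240$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $Y\asymp B$, let $\nu(Y)$ count the ordinary points with $Dn_1n_2\le Y$ and $T\theta_j\in I_j$. Let $0<\varepsilon\le1/2$. For large $B$, a box which meets $\cR_{2\varepsilon}$ is contained in $\cR_\varepsilon$.

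For a lower bound on $\nu(Y)$, sum Proposition~\ref{po:box}(2) over the boxes meeting $\cR_{2\varepsilon}\cap\{Dn_1n_2\le\lambda^{-6}Y\}$. For an upper bound, note that every contributing box lies in $\cR_{-\varepsilon}\cap\{Dn_1n_2\le\lambda^6Y\}$. Those not contained in $\cR_\varepsilon$ avoid $\cR_{2\varepsilon}$. By Lemma~\ref{le:volume} their total volume is $(O(\varepsilon)+o(1))B\cL^5$, and Proposition~\ref{po:box}(1) applies to them. Let $B\to\infty$, then $\varepsilon\to0$, then $\lambda\to1$. We obtain
\begin{equation}\label{eq:nuY}
\nu(Y)=\Bigl(\frac{\kappa(r)\mathfrak S}{2880}\cdot2|I_1||I_2|+o(1)\Bigr)\frac{Y\cL^5}{T^2}.
\end{equation}

For these points, \eqref{eq:theta} gives $\|P\|=\|Q\|(1+O(1/T))$. By Lemma~\ref{le:param}, the count with $H(P)\le B$ lies between two values $\nu(Y)$ with $Y\sim B/\|Q\|$. Also
\[
T\rho_Q(P)=(T\theta_1+T\theta_2,\ T\theta_1-T\theta_2)+O(1/T),
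\]
and the map $(x_1,x_2)\mapsto(x_1+x_2,x_1-x_2)$ sends $I_1\times I_2$ to a parallelogram of area $2|I_1||I_2|$. Since $f$ is uniformly continuous, approximation by step functions deduces the first assertion from \eqref{eq:nuY}.

If one of $w,z,wz,w/z$ equals $1$, then $\min(n_1,n_2)=1$ by Lemma~\ref{le:param}. So by \eqref{eq:nlarge}, the ordinary points contributing to the zoom lie in $U$ once $B$ is large. This gives the second assertion.
\end{proof}

\subsection{Up to the critical zoom: uniform bounds}\label{se:uniform}
From now on $Q=Q_0$. The two inequalities on $wz$ and $w/z$ defining $\cN(B,T)$ say that $|\theta_1|,|\theta_2|\le1/T$. They imply $|\log w|,|\log z|\le2/T$ and $\|P\|<8$. A reduced fraction $m/n\ne1$ with $|\log(m/n)|\le2/T$ has $m\asymp n\gg T$. Applying this to $w,z,wz,w/z$, we see that every point counted by $\cN(B,T)$ satisfies
\begin{equation}\label{eq:four}
a_1a_3n_1n_2\gg T^2,\qquad a_2a_4n_1n_2\gg T^2,\qquad Dn_1^2\gg T^2,\qquad Dn_2^2\gg T^2.
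\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
\textbf{Upper bound.} From \eqref{eq:four} and $Dn_1n_2\le B$ we get $D\ll M^2$ and $T/\sqrt D\ll n_j\ll MT/\sqrt D$. For fixed $\ba$, there are thus $O(\log M)$ dyadic ranges $n_1\asymp N_1$. By Lemma~\ref{le:sector}(1), each contributes
\[
\ll\Bigl(1+\frac{N_1}T\Bigr)\Bigl(1+\frac B{DN_1T}\Bigr)\ll\frac M{\sqrt D}.
\]
Summing over the $\ba$ with $D\ll M^2$ gives $O(M^2(\log M)^4)$.

\textbf{Lower bound.} Take $\ba$ with $D$ squarefree and $1<D\le M^{1/10}$. Take an integer $k$ with $M^{1/3}\le2^k\le M^{1/2}$, and put $N_1=2^kT$ and $N_2=B/(8DN_1)$. For large $M$ we have $M^{1/3}\le N_j/T\le M$. Consider the primitive pairs $(u_j,v_j)\in\cS(\xi_j,N_j,T)$ with $\gcd(u_jv_j,D)=1$, subject to $u_1v_1>N_1/2$.

Each $\xi_j$ has the form $\sqrt{b/a}$ with $ab=D$. By Lemma~\ref{le:Gamma}(1), the error in Corollary~\ref{co:primitive} is $O(4^{\omega(D)}D^{1/4}(N_j/T)^{1/2}\log M)$, which is negligible against the main term. For given $\ba,u_1,v_1$, we discard the at most two fractions $u_2/v_2$ which give $w=1$ or $z=1$. There remain
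\[
\gg\frac MD\prod_{p\mid D}\Bigl(\frac{p-1}{p+1}\Bigr)^2
\]
tuples. The corresponding points have height at most $B$ by Lemma~\ref{le:param}. They lie in $U$, because $wz$ and $w/z$ are not squares.

These tuples need not be admissible, but they give distinct points. Indeed, $D$ is determined by the class of $wz$ modulo squares. For $p\mid D$, the vector $(\operatorname{ord}_pw,\operatorname{ord}_pz)$ shows which $a_i$ is divisible by $p$. Then \eqref{eq:wz} determines the $u_j/v_j$, and hence $k$. Therefore
\[
\cN(B,T)\gg M\log M\sum_{1<D\le M^{1/10}}\frac{\mu^2(D)4^{\omega(D)}}D\prod_{p\mid D}\Bigl(\frac{p-1}{p+1}\Bigr)^2\gg M(\log M)^5,
\]
by the standard mean value estimate for a multiplicative function with values $4+O(1/p)$ at primes.
\end{proof}

\section{Interpretation in terms of Pell--Fermat equations}\label{se:pell}
Throughout this section $2\le T\le B$. Let $\mathcal F_T$ be the set of positive reduced fractions $m/n\ne1$ with $|\log(m/n)|\le2/T$. We group the points according to the conics $wz=m/n$.

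\subsection{Counting on the conics}
\begin{lemma}\label{le:pellsum}
For $X,Z\ge1$, the sum of $T/(n\sqrt{\sqf(mn)})$ over the $m/n\in\mathcal F_T$ with $Z\le n<2Z$ and $X\le\sqf(mn)<2X$ is
\[
\ll\bigl(1+\min(TZ^{-2/3},\,T/X)\bigr)\log(2Z).
\]
In particular $\vartheta\le1/3$.
\end{lemma}
\begin{proof}
We may assume that $Z\gg T$ and $X\ll Z^2$, since otherwise the sum is empty. Write $m=au^2$ and $n=bv^2$ with $a,b$ squarefree. Then $ab<2X$ and $uv\ll Z/\sqrt X$. By Lemma~\ref{le:sector}(1), each $(a,b)$ allows $O(1+Z/(T\sqrt X))$ pairs $(u,v)$, and each $(u,v)$ allows $O(1+X/T)$ pairs $(a,b)$. So the number of terms is
\[
\ll\Bigl(\frac{Z\sqrt X}T+\min\Bigl(X,\frac Z{\sqrt X}\Bigr)\Bigr)\log(2Z).
\]
Multiply by $T/(Z\sqrt X)$, and note that $\min(T\sqrt X/Z,\,T/X)\le TZ^{-2/3}$. Since $Z\gg T$, dyadic summation gives $\Sigma(T)\ll T^{1/3}(\log T)^3$.
\end{proof}

\begin{lemma}\label{le:conic}
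Let $B$ be large. Let $m/n\in\mathcal F_T$, and suppose that $d=\sqf(mn)>1$ and $B/T\ge nd\cL^3$. Then the conic $wz=m/n$ contains $\gg B/(Tn\sqrt d)$ points counted by $\cN(B,T)$.
\end{lemma}
\begin{proof}
Write $m=au_1^2$ and $n=bv_1^2$ with $ab=d$, and take $\ba=(b,1,a,1)$. Put $N=B/(8du_1v_1)\asymp B/(n\sqrt d)$. By Lemma~\ref{le:param}, the primitive $(u_2,v_2)\in\cS(\sqrt{b/a},N,T)$ give distinct points of the conic with $H(P)\le B$ and $|\theta_j|\le1/T$. At most two of them lie outside $U$. Since $N/T\gg\sqrt d\,\cL^3$, Lemma~\ref{le:Gamma}(1) gives $\Gamma\ll\cL^{-3/2}N/T$. Now apply Corollary~\ref{co:primitive} with $q=1$.
\end{proof}

\subsection{An upper bound}
\begin{proposition}\label{po:upper}
For every $\varepsilon>0$,
\[
\cN(B,T)\ll_\varepsilon B^\varepsilon\Bigl(\frac B{T^2}\bigl(1+\Sigma(T)\bigr)+\frac{B^{3/4}}T+B^{1/3}\Bigr).
\]
\end{proposition}
\begin{proof}
Write $\lesssim$ for an inequality up to a factor $O_\varepsilon(B^\varepsilon)$. It suffices to bound the number $\cN'$ of points for which $a_1a_3$, $a_2a_4$, $n_1$, $n_2$ lie in dyadic ranges with lower endpoints $P_1,P_2,N_1,N_2\ge1$. Here $P_1P_2N_1N_2\le B$. The symmetries $(w,z)\mapsto(z,w)$ and $(w,z)\mapsto(w,1/z)$ allow us to assume that $P_2\le P_1$ and $N_1\le N_2$.

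We use Lemma~\ref{le:sector}(1) and the divisor bound repeatedly. By \eqref{eq:four}, there are $O(P_2N_1N_2/T)$ possible values of $z$. Each determines $a_2,a_4,u_1,v_1,u_2,v_2$ up to $\lesssim1$ possibilities, and then leaves $O(1+P_1/T)$ choices for $(a_1,a_3)$. Hence
\begin{equation}\label{eq:fibreA}
\cN'\lesssim\frac{P_2N_1N_2}T\Bigl(1+\frac{P_1}T\Bigr).
\end{equation}
In the same way, each value of $wz$ accounts for $\lesssim1+N_2/T$ points.

\textbf{Case I: $P_1\ge T$.} Then \eqref{eq:fibreA} gives $\cN'\lesssim B/T^2$.

\textbf{Case II: $N_2\ge T$.} Write $wz=m/n$, so that $mn=Dn_1^2$ and $\sqf(mn)\le D$. Then $n\ll B$ and
\[
\frac{N_2}T\le\frac B{TDn_1}\ll\frac B{T^2}\cdot\frac T{n\sqrt{\sqf(mn)}}.
\]
By Lemma~\ref{le:pellsum}, the sum of the last factor over the fractions with $T^{3/2}<n\ll B$ is $O(\cL^3)$. So $\cN'\lesssim BT^{-2}(1+\Sigma(T))$.

\textbf{Case III: $P_1,N_2<T$.} Put $X=P_1P_2$. Then \eqref{eq:fibreA} gives $\cN'\lesssim B/(T\sqrt X)$. Each $\ba$ accounts for $O(1)$ points, so $\cN'\lesssim X$. Finally, each $(u_1,v_1)$ allows $O(1+X/T)$ coprime pairs $(a_3a_4,a_1a_2)$. Since $N_1\le\sqrt{B/X}$, this gives $\cN'\lesssim\sqrt{B/X}+\sqrt{BX}/T$. Altogether,
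\[
\cN'\lesssim\min\Bigl(X,\sqrt{\frac BX}\Bigr)+\min\Bigl(\frac B{T\sqrt X},\frac{\sqrt{BX}}T\Bigr)\le B^{1/3}+\frac{B^{3/4}}T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pell}]
The number $e(r)$ is also the infimum of the $e$ such that $\cN(B,cB^{1/r})=O_c(B^e)$ for every $c>0$.

We begin with (2). Theorem~\ref{th:uniform} gives $1-2/r\le e(r)\le2-4/r$. Proposition~\ref{po:upper} gives
\begin{equation}\label{eq:eupper}
e(r)\le\max\Bigl(1-\frac{2-\vartheta}r,\ \frac34-\frac1r,\ \frac13\Bigr).
\end{equation}
Since $\vartheta\le1/3$, this proves (2).

For (1), let $r\ge4$. The first term in \eqref{eq:eupper} is then the largest. Conversely, take $T=B^{1/r}$ large. No term of $\Sigma(T)$ has $\sqf(mn)=1$, because $m/n=u^2/v^2\in\mathcal F_T$ forces $n\gg T^2$. By Lemma~\ref{le:pellsum}, the terms with $\sqf(mn)>T$ contribute $O(\cL^3)$. Lemma~\ref{le:conic} applies to all the other terms, since $B/T\ge T^3\ge T^{5/2}\cL^3$. Hence
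\[
\Sigma(T)\ll\frac{T^2}B\,\cN(B,T)+\cL^3 .
\]
Together with $e(r)\ge1-2/r$, this gives $\vartheta/r\le e(r)-1+2/r$, which proves (1).

For (3), put $A'=2/(r-2)$ and let $X$ be large. If $\Delta\le X$ and $\eta_\Delta\le X^A$, then some power $t+y\sqrt\Delta$ of $\eta_\Delta$ lies in $[X^{A'},X^{A'+A}]$. Put $m=t^2$ and $n=t^2-1=\Delta y^2$. Then
\[
X^{A'}\le n\le X^{2A'+2A},\qquad 1<\sqf(mn)\le X.
\]
Consider those $n$ which lie in one dyadic interval $[T,2T)$, and put $B=T^r$. Then $m/n\in\mathcal F_T$. The hypothesis of Lemma~\ref{le:conic} holds, because $T^{r-2}\gg X^2$ and $\cL\ll\log X$. So each such $n$ contributes $\gg B/(T^2\sqrt X)$ to $\cN(B,T)$. By assumption, $\cN(B,T)\ll X^\varepsilon B/T^2$. The interval therefore contains $O(X^{1/2+\varepsilon})$ values of $n$. There are $O(\log X)$ intervals, and each $n$ has $O(X^\varepsilon)$ divisors $\Delta$. This proves (3).
\end{proof}

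\subsection{Perspective}
We do not claim that the non-ordinary points are negligible. A volume heuristic suggests that they contribute a further term of order \eqref{eq:pred}, so that the constant for all of $U$ should exceed the one in Theorem~\ref{th:main}. By Theorem~\ref{th:pell}, any proof of this for $r\ge4$ must show that $\vartheta=0$, and any proof for a single $r>2$ must establish Hooley's exponent.

\end{document}
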